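# The syzygy bundles of a general branched cover of the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the splitting type of the bundle of quadrics of a general cover of $\mathbf P^1$ in every degree $d$ and genus $g$. It is balanced for $g\ge (d-1)(\lfloor d/2\rfloor-2)$, and this bound is sharp for $d\ge 6$. We also prove the conjecture of Bujokas and Patel that all syzygy bundles of a general cover are balanced for $g\gg d$.

## 1. Introduction

We work over $\mathbf C$; the statements then hold over any algebraically closed field of characteristic zero. Let $\mathcal H_{d,g}$ be the irreducible Hurwitz space of connected, simply branched covers $\alpha\colon C\to\mathbf P^1$ of degree $d\ge4$ and genus $g$. Throughout, write
$$n=g+d-1=ad+r,\qquad 0\le r\le d-1 .$$
The Tschirnhausen bundle $E=(\alpha_*\mathcal O_C/\mathcal O)^\vee$ has rank $d-1$ and degree $n$. By Schreyer [S] and Casnati–Ekedahl [CE], the curve $C$ embeds in $\pi\colon\mathbf PE\to\mathbf P^1$ with a resolution
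$$0\to\pi^*N_{d-2}(-d)\to\pi^*N_{d-3}(-d+2)\to\cdots\to\pi^*N_1(-2)\to\mathcal O_{\mathbf PE}\to\mathcal O_C\to0 .$$
For $1\le i\le d-3$, the *syzygy bundle* $N_i$ on $\mathbf P^1$ satisfies (see [CE], [BH1])
$$\operatorname{rk}N_i=\beta_i:=\frac{i(d-2-i)}{d-1}\binom d{i+1},\qquad \deg N_i=\frac{(i+1)n}{d}\,\beta_i,\qquad N_{d-2-i}\cong N_i^\vee\otimes\mathcal O(n).\tag{1}$$
The bundle $F=N_1$ is the *bundle of quadrics*. The *spread* of a bundle on $\mathbf P^1$ is the largest difference between the degrees of two of its line bundle summands. The bundle is *balanced* if its spread is at most $1$.

### Previous results

All of the following concern a general cover.

* Bujokas and Patel [BP] proved that $F$ is balanced for $g\ge(d-1)(d-3)$. They conjectured that all $N_i$ are balanced for $g\gg d$, and proved this for $g\equiv1\pmod d$ (see also [DP]). To my knowledge, the conjecture was open for every $d\ge6$.
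* Bopp and Hoff [BH1] determined $F$ for $d+1<g\le2d-2$. They conjectured [BH1, BH2] that $F$ is balanced whenever $g\ge2d-2$. For $d+1<g\le 2d-2$, they conjectured that the higher $N_i$ have spread at most $\min(g-d-1,i+1)$.
* Castryck, Vermeulen and Zhao [CVZ] described the $N_i$ through representations of $S_d$. As they explain, a theorem of Landesman and Litt [LL] then shows that consecutive summands of $N_i$ differ in degree by at most $1$.

### New results

**Theorem A.** *Let $g\ne1$, and put $p=\max(0,\,d-1-a-r)$ and $\delta=(2r-d)(d-3)/2$. For a general cover,*
$$F\cong\mathcal O(2a)^{m_0}\oplus\mathcal O(2a+1)^{m_1}\oplus\mathcal O(2a+2)^{m_2},$$
*where*
$$m_2=\max\Big(0,\binom{p+1}2+\delta\Big),\qquad m_0=m_2-\delta,\qquad m_1=\frac{d(d-3)}2-m_0-m_2 .$$

In the excluded case $g=1$, it is known that $F\cong\mathcal O(2)^{d(d-3)/2}$.

**Corollary.** *The general $F$ is balanced for all*
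$$g\ge(d-1)\big(\lfloor d/2\rfloor-2\big).$$
*For every $d\ge6$ it is unbalanced when $g$ is one less than this bound. In particular, the Bopp–Hoff conjecture on $F$ is true for $d\le9$ and false for every $d\ge10$.*

For example, if $(d,g)=(10,26)$, then $F\cong\mathcal O(6)\oplus\mathcal O(7)^{33}\oplus\mathcal O(8)$.

**Theorem B.** *The Bujokas–Patel conjecture holds. More precisely, for $1\le i\le d-3$ the general $N_i$ is balanced whenever $g\ge d(d-1)\beta_i^2/4$. In particular, all syzygy bundles of a general cover are balanced for $g\ge d^4\,4^{d-4}$.*

I do not claim that this bound is sharp. By the Corollary, any bound valid for all $i$ is at least quadratic in $d$.

**Theorem C.** *For every $g$ and $1\le i\le d-3$, each summand $\mathcal O(\nu)$ of the general $N_i$ satisfies*
$$\max(0,\,r+i+1-d)\le \nu-(i+1)a\le\min(r,\,i+1).$$
*Hence its spread is at most $\min(r,\,d-r,\,i+1,\,d-1-i)$.*

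Since $r\le g-d-1$ for $g\ge d+1$, this proves the inequality conjectured by Bopp and Hoff.

### Method

As in [BP], we degenerate to covers of trees of rational curves with genus one components. On such a component $N_i$ is trivial up to twist, so it identifies the fibres at two nodes. The new point is that these identifications generate a large group. Its Lie algebra contains the Lie algebra generated by the transpositions, which Marin [M] computed. This gives Theorem B. Theorem A is proved by induction on $d$, attaching one sheet at a time.

## 2. Preliminaries

Let $\alpha\colon X\to Y$ be finite and flat of degree $d\ge3$, with $Y$ reduced. Assume each fibre is reduced except for at most one point of length two. We allow $X$ to be disconnected. We have $\alpha_*\omega_\alpha=E\oplus\mathcal O_Y$.

By [CE, Theorem 2.1], each fibre $Z\subset\mathbf PE_y$ has homogeneous coordinate ring $\mathbf C\oplus E_y\oplus\bigoplus_{k\ge2}H^0(\omega_Z^k)$, with a minimal resolution of the shape displayed in §1. Computing Tor with the Koszul complex gives
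$$F=\ker\big(\operatorname{Sym}^2E\to\alpha_*\omega_\alpha^2\big),\qquad N_i=\ker\big(\Lambda^{i-1}E\otimes F\to\Lambda^{i-2}E\otimes\operatorname{Sym}^3E\big)\tag{2}$$
for $1\le i\le d-3$. These maps have constant rank. So (2) defines vector bundles $N_i(\alpha)\subset E^{\otimes(i+1)}$, compatible with isomorphisms of covers and with base change. For $d=3$ we have $F=0$.

We use three further published results.

**(I)** (Ballico [B].) The bundle $E$ of a general cover of $\mathbf P^1$ is balanced.

**(II)** ([BP, §2].) A general genus one cover has $N_i\cong\mathcal O(i+1)^{\beta_i}$ for $1\le i\le d-3$. Its resolution is obtained by restricting that of an elliptic normal curve to a pencil of hyperplanes.

**(III)** (Marin [M, Théorème A and §4.2].) Let $V$ be the irreducible representation of $S_d$ attached to a partition $\lambda$ that is not a hook. Let $\mathfrak g\subset\mathfrak{gl}(V)$ be the Lie algebra generated by the transpositions.

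* If $\lambda$ is not self-conjugate, then $\mathfrak g\supset\mathfrak{sl}(V)$.
* If $\lambda$ is self-conjugate, then $V$ has a nondegenerate bilinear form with $(\sigma v,\sigma v')=\operatorname{sgn}(\sigma)(v,v')$. Let $b$ be the length of the diagonal of $\lambda$. If $(d-b)/2$ is even, the form is symmetric and $\mathfrak g=\mathfrak{so}(V)$. Otherwise it is alternating and $\mathfrak g=\mathfrak{sp}(V)$.

For bundles $A,B$ on $\mathbf P^1$, write $A\preceq B$ if they have the same rank and degree and $h^0(A(m))\le h^0(B(m))$ for all $m$. The same inequalities then hold for $h^1$. So the summand degrees of $A$ lie between the least and the greatest summand degree of $B$.

Write $\mathbf N_i[n]$ for the bundle $N_i$ of a general connected cover of degree $d$ with $2n$ branch points. By semicontinuity, $\mathbf N_i[n]\preceq N_i(\alpha)$ for every $\alpha\in\mathcal H_{d,g}$.

## 3. The local structure of the syzygy bundles

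Let $V_i$ be the vector space $N_i$ of the cover $\{1,\dots,d\}\to\text{point}$. It is a representation of $S_d$. A *labelling* of an unramified fibre by $\{1,\dots,d\}$ identifies the corresponding fibre of $N_i$ with $V_i$.

Suppose a reductive group acts on a fibre $Z$. Its minimal resolution gives the following identity of characters, where $E$ and $N_i$ denote fibres:
$$1+\sum_{i=1}^{d-3}(-1)^i[N_i]T^{i+1}+(-1)^d[N_{d-2}]T^d=\Big(\sum_j(-1)^j[\Lambda^jE]T^j\Big)\Big(1+[E]T+\sum_{k\ge2}[H^0(\omega_Z^k)]T^k\Big).\tag{3}$$

The next lemma is due to Wilson (see [CVZ, §1]). We include a short proof.

**Lemma 1.** *For $1\le i\le d-3$, the representation $V_i$ is irreducible, with partition $\lambda_i=(d-i-1,2,1^{i-1})$.*

*Proof.* For reduced $Z$, the space $E$ is the standard representation and $[H^0(\omega_Z^k)]=[E]+1$. Multiply (3) by $1-T$. The last factor becomes $1+([E]-1)T+T^2$. With $V_0=0$, the coefficient of $T^{i+1}$ gives
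$$[V_i]+[V_{i-1}]=([E]-1)[\Lambda^iE]-[\Lambda^{i+1}E]-[\Lambda^{i-1}E].$$
The representation $\Lambda^iE$ has partition $(d-i,1^i)$. Multiplying by $[E]+1$ amounts to restricting to $S_{d-1}$ and inducing back. By the branching rule, the right side is $[\lambda_i]+[\lambda_{i-1}]$, with the second term absent for $i=1$. Induct on $i$. ∎

Until §6, fix $i$ and write $N=N_i$, $V=V_i$ and $\beta=\beta_i$. For a transposition $s$, let $V_s^\pm$ be its $(\pm1)$-eigenspaces. For $u\in\mathbf C^*$, let $\mu_s(u)\in GL(V)$ act as $1$ on $V_s^+$ and as $u$ on $V_s^-$.

The *local model* is the cover of the affine $f$-line consisting of the double cover $y^2=f$ and $d-2$ trivial sheets. Label the fibre over $f=1$, and let $s$ exchange the labels of the points $y=\pm1$. The group $\mathbf C^*$ acts by $(y,f)\mapsto(uy,u^2f)$. Acting by $y\in\mathbf C^*$ produces a labelling of the fibre over $y^2$, and hence an isomorphism $\iota_y\colon N|_{y^2}\to V$.

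**Lemma 2.** *The bundle $N$ of the local model has a trivialization $N\cong V\otimes\mathcal O_{\mathbf A^1}$ in which $\iota_y=\mu_s(y)^{-1}$.*

*Proof.* Let $\theta$ be the identity character of $\mathbf C^*$, and let $Z$ be the fibre over $0$. The function $y$ has character $\theta^{-1}$. At the double point, $\omega_Z$ has a generator of character $\theta$. Thus $[E]=d-2+\theta$ and $[H^0(\omega_Z^k)]=d-2+\theta^k+\theta^{k-1}$. The right side of (3) is
$$(1-T)^{d-2}(1-\theta T)\Big(1-T+\frac{(d-2)T}{1-T}+\frac{(1+\theta)T}{1-\theta T}\Big).$$
This is a polynomial of degree at most one in $\theta$. So the representation $\rho$ of $\mathbf C^*$ on $N|_0$ has only the weights $0$ and $1$.

An equivariant bundle on $\mathbf A^1$ corresponds to a graded free module, so $N\cong N|_0\times\mathbf A^1$ equivariantly. Functoriality gives $\iota_y\rho(y)=\iota_1$. Identify $N|_0$ with $V$ using $\iota_1$. The labellings for $y=1$ and $y=-1$ differ by $s$, so $\rho(-1)=s$. Since the weights are $0$ and $1$, it follows that $\rho=\mu_s$. ∎

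Call a cover of $\mathbf P^1$ a *cap* if it is the disjoint union of a rational double cover and $d-2$ trivial sheets. Label one unramified fibre so that the points of the double cover have labels $1,2$. Put
$$U=V^-_{(12)},\qquad U'=V^+_{(12)}.$$
A cap is the union of two local models, with coordinates $y$ and $1/y$. By Lemma 2, the transition function of $N$ is $\mu_{(12)}(f)$. Therefore
$$N(\text{cap})\cong (U'\otimes\mathcal O)\oplus (U\otimes\mathcal O(1)),\tag{4}$$
and at the labelled fibre this restricts to the decomposition $V=U'\oplus U$.

## 4. Transport along genus one covers

Fix a simply branched genus one cover $\gamma$ as in (II), and write $N(\gamma)=W\otimes\mathcal O(i+1)$ for a vector space $W$. Its monodromy group is transitive and generated by transpositions, so it is $S_d$. Hence the curve parametrizing its labelled unramified fibres is irreducible.

Each labelled fibre $\xi$ gives an isomorphism $\iota_\xi\colon W\to V$, defined up to scalar. Define the set of *transports*
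$$\mathcal T=\{\iota_{\xi'}\iota_\xi^{-1}\ :\ \xi,\xi'\text{ lie over distinct points of }\mathbf P^1\}\subset PGL(V).$$
Its Zariski closure $\overline{\mathcal T}$ is irreducible.

**Lemma 3.** *The set $\overline{\mathcal T}$ contains $\mu_s(u)$ for every transposition $s$ and every $u\in\mathbf C^*$.*

*Proof.* Near a branch point, $\gamma$ is analytically isomorphic to the local model. By choosing the labelling we can obtain any transposition $s$. By Lemma 2, up to scalar,
$$\iota_y=\mu_s(y)^{-1}A(y^2),$$
where $A(f)\colon W\to V$ is holomorphic and invertible near $f=0$. For $u\ne\pm1$ and small $y\ne0$, the set $\mathcal T$ therefore contains
$$\iota_y\iota_{uy}^{-1}=\mu_s(y)^{-1}\big[A(y^2)A(u^2y^2)^{-1}\big]\mu_s(y)\cdot\mu_s(u).$$
The bracket is $1+O(y^2)$. In an eigenbasis of $s$, conjugation by $\mu_s(y)$ multiplies each matrix entry by $y^{-1}$, $1$ or $y$. So the expression tends to $\mu_s(u)$ as $y\to0$. The values $u=\pm1$ follow by taking closures. ∎

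Let $G$ be $SL(V)$, $SO(V)$ or $Sp(V)$, according to the case of (III) that applies to the non-hook partition $\lambda_i$. Let $\mathrm{Gr}$ be the Grassmannian of subspaces of $V$ of dimension $\dim U$. Put $D=\lfloor\beta^2/4\rfloor$, so that $\dim\mathrm{Gr}\le D$. Write $\mathcal T^k$ for the set of products of $k$ transports.

**Lemma 4.** *The closure of $\mathcal T^DU$ in $\mathrm{Gr}$ contains the orbit $G\cdot U$.*

*Proof.* Let $\Sigma_k$ be the closure of $\mathcal T^kU$. It is irreducible, and $\Sigma_{k+1}$ is the closure of $\overline{\mathcal T}\,\Sigma_k$. Since $1\in\overline{\mathcal T}$, the $\Sigma_k$ increase. Once two consecutive terms agree, the sequence is constant. Each strict inclusion raises the dimension, so $\Sigma_D=\Sigma_{D+1}$.

The stabilizer of $\Sigma_D$ in $GL(V)$ is thus a closed subgroup containing the scalars and, by Lemma 3, every $\mu_s(u)$. Its Lie algebra contains $1$ and every $(1-s)/2$, and hence every transposition. By Lemma 1 and (III), the stabilizer contains $G$. ∎

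## 5. Proofs of Theorems B and C

Fix distinct points $t_1,\dots,t_r\in\mathbf P^1$. For $U_1,\dots,U_r\in\mathrm{Gr}$, let
$$\mathcal K(U_1,\dots,U_r)\subset V\otimes\mathcal O_{\mathbf P^1}$$
be the sheaf of sections whose value at $t_j$ lies in $U_j$ for every $j$.

**Lemma 5.**

*(a) Let $\alpha_0$ be a smooth, simply branched, possibly disconnected cover of degree $d$ with $2n_0$ branch points. For $k\ge1$,*
$$\mathbf N_i[n_0+kd]\preceq N(\alpha_0)\otimes\mathcal O(k(i+1)).$$

*(b) Let $k\ge0$, let $U_1,\dots,U_r\in\mathcal T^kU$, and let $a\ge\max(1,rk)$. Then*
$$\mathbf N_i[ad+r]\preceq\mathcal K(U_1,\dots,U_r)\otimes\mathcal O(a(i+1)+r).$$

*Proof.* In each case we construct a connected cover of a tree $P$ of rational curves, unramified over the nodes and simply branched elsewhere. Such a cover is admissible. It deforms, over a one-parameter smoothing of $P$, to connected simply branched covers of $\mathbf P^1$ with the same number of branch points [HM, §4]. Formula (2) defines $N$ on the whole smoothing. Using sections through smooth points of $P$, we can twist $N$ by a line bundle with any prescribed degrees on the components of $P$.

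(a) Start with a component $P_0$ carrying $\alpha_0$. Attach $k$ components carrying $\gamma$ along unramified fibres. Twist by degree $m$ on $P_0$ and by degree $-(i+1)$ on the other components. The twisted bundle is trivial on those components, so it has the same degree and the same space of sections as $N(\alpha_0)(m)$. Semicontinuity gives (a).

(b) Let $P_0$ carry the trivial cover with labelled sheets, so that $N|_{P_0}=V\otimes\mathcal O$. Write $U_j=\tau_{j1}\cdots\tau_{jk}U$ with $\tau_{jl}\in\mathcal T$. At $t_j$ attach a chain of $k$ copies of $\gamma$, followed by a cap. If $\tau_{jl}=\iota_{\xi'}\iota_\xi^{-1}$, attach the $l$-th copy along $\xi'$ on the side facing $P_0$ and along $\xi$ on the other side. At each node, glue points with equal labels. Finally, attach $a-rk$ further copies of $\gamma$ at other points of $P_0$. The cover has $2(ad+r)$ branch points, and it is connected because $a\ge1$.

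Twist by degree $m$ on $P_0$, by degree $-(i+1)$ on the components carrying $\gamma$, and by degree $-1$ on those carrying caps. By (4), evaluation at the node identifies the sections on a cap component with $U$. On a component carrying $\gamma$ the twisted bundle is trivial. In a chain, the values of a section at the two nodes of such a component are related, up to a fixed nonzero scalar, by $\tau_{jl}$.

Evaluation at $t_j$ therefore identifies the sections on the whole $j$-th chain with $U_j$. So the space of sections on $P$ is $H^0(\mathcal K(U_1,\dots,U_r)(m))$. Both bundles have degree $m\beta-r\dim U'$. Semicontinuity gives (b). ∎

### Proof of Theorem C

Let $\alpha_0$ be the disjoint union of a simply branched rational cover of degree $r+1$ and $d-r-1$ trivial sheets. It has $2r$ branch points and $E=\mathcal O(1)^r\oplus\mathcal O^{d-1-r}$. Since $N\subset E^{\otimes(i+1)}$, all summands of $N(\alpha_0)$ have degree at most $i+1$. Lemma 5(a) gives $\nu\le(i+1)a+i+1$. If $a=0$, then $\alpha_0$ is connected and this follows directly from semicontinuity.

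If $a\ge1$, Lemma 5(b) with $k=0$ gives $\nu\le(i+1)a+r$, because $\mathcal K\subset V\otimes\mathcal O$. If $a=0$, then $r=d-1$ and this inequality follows from the previous one.

This proves the upper bound for every $i$. Applying it to the summand $\mathcal O(n-\nu)$ of $N_{d-2-i}$ gives the lower bound. ∎

### Proof of Theorem B

We first find $U_1,\dots,U_r\in G\cdot U$ such that $\mathcal K(U_1,\dots,U_r)$ is balanced. The partition $\lambda_i$ is self-conjugate exactly when $d=2i+2$.

*Case $d\ne2i+2$.* Here $G\cdot U=\mathrm{Gr}$, and we choose the $U_j$ one at a time. Suppose the bundle $A$ defined by the first $j-1$ conditions is balanced. Twist it so that its summands have degrees in $\{-1,0\}$. Then $H^0(A)$ injects into $A|_{t_j}\cong V$. For general $U_j$, the map $H^0(A)\to V/U_j$ is injective or surjective. Let $A'\subset A$ be defined by the $j$-th condition.

* If the map is surjective, then $H^1(A')=0$. The summands of $A'$ have degrees in $\{-1,0\}$.
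* If it is injective, then $H^0(A')=0$. Since $A(-1)\subset A'$, the summands have degrees in $\{-2,-1\}$.

In either case $A'$ is balanced.

*Case $d=2i+2$.* A transposition multiplies the form on $V$ by $-1$. So $U$ and $U'$ are complementary isotropic subspaces, each of dimension $\beta/2$. The diagonal of $\lambda_i$ has length $2$.

If $i$ is odd, then $G=Sp(V)$, which is transitive on Lagrangian subspaces. If $i$ is even, then $G=SO(V)$, and $\beta=\frac{i^2}{2i+1}\binom{2i+2}{i+1}$ is divisible by $4$. Thus $\dim(U\cap U')=0\equiv\beta/2\pmod2$, so $U$ and $U'$ lie in the same family of maximal isotropic subspaces.

In both cases $U'\in G\cdot U$. Taking the $U_j$ alternately equal to $U$ and $U'$ gives the balanced bundle
$$\big(U\otimes\mathcal O(-\lfloor r/2\rfloor)\big)\oplus\big(U'\otimes\mathcal O(-\lceil r/2\rceil)\big).$$

Balancedness is an open condition on $(U_1,\dots,U_r)\in\mathrm{Gr}^r$. By Lemma 4, it therefore holds for some $U_1,\dots,U_r\in\mathcal T^DU$. If $g\ge d(d-1)\beta^2/4$, then $ad\ge g$ gives $a\ge(d-1)D\ge\max(1,rD)$. Lemma 5(b) now shows that $\mathbf N_i[n]$ is balanced.

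The uniform bound follows from $\beta_i\le d\,2^{d-3}$. The remaining bundle $N_{d-2}$ has rank one. ∎

## 6. The bundle of quadrics

By Theorem C, the general $F$ has summands only in degrees $2a$, $2a+1$ and $2a+2$. Comparing degree and rank in (1) gives $m_2-m_0=\delta$. It remains to compute $m_2=h^0(F(-2a-2))$.

If $r=0$, Theorem C gives $m_2=0$. This agrees with Theorem A: the assumption $g\ne1$ forces $a\ge2$, so $\binom{p+1}2\le\binom{d-2}2\le-\delta$.

From now on assume $1\le r\le d-1$ and $ad+r\ge d-1$. We allow $d=3$. Put
$$\kappa(d,a,r)=h^0(F(-2a-2))\ \text{ for a general cover},\qquad e(d,a,r)=\binom{p+1}2+\delta,\qquad q=a+r .$$
We must prove that $\kappa=\max(0,e)$.

### 6.1. Reduction to quadrics in projective space

For $a=2$, the following reduction appears in [BH1]. Let
$$M=\omega_\alpha\otimes\alpha^*\mathcal O(-a-1)=\omega_C\otimes\alpha^*\mathcal O(1-a),\qquad I(C)=\ker\big(\operatorname{Sym}^2H^0(M)\to H^0(M^2)\big).$$
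We have $H^0(M)=H^0(E(-a-1))$ and $\chi(E(-a-1))=q$. Hence $h^0(M)\ge q$ for every cover. Also $\deg M^2=2g-2+2r$, so $h^0(M^2)=(a-1)d+3r$.

Suppose that $q\le d$ and that the cover is general. By (I),
$$E(-a-1)\cong\mathcal O^q\oplus\mathcal O(-1)^{d-1-q}\quad(q<d),\qquad E(-a-1)\cong\mathcal O(1)\oplus\mathcal O^{d-2}\quad(q=d).$$
In both cases $h^0(M)=q$, and the natural map
$$\operatorname{Sym}^2H^0(M)\longrightarrow H^0\big(\operatorname{Sym}^2(E(-a-1))\big)\tag{5}$$
is an isomorphism. By (2), $\kappa=\dim I(C)$.

For $q\le d$ we have $\binom{p+1}2=\binom{d-q}2$. Expanding gives
$$e(d,a,r)=\binom{q+1}2-(a-1)d-3r=\dim\operatorname{Sym}^2H^0(M)-h^0(M^2).\tag{6}$$
In particular, $\kappa\ge\max(0,e)$ for $q\le d$.

### 6.2. Adding a sheet

**Proposition 6.** *If $d\ge4$, $a\ge1$ and $q\le d-1$, then*
$$\kappa(d,a,r)\le\max\big(0,\ \kappa(d-1,a,r)-(a-1)\big).$$

*Proof.* Let $\alpha'\colon C'\to\mathbf P^1$ be a general cover of degree $d-1$ with the same $a$ and $r$. Write $E'$ and $M'$ for its bundles. Since $q\le d-1$, §6.1 applies to it. Put $I=I(C')$ and $h=\dim I=\kappa(d-1,a,r)$.

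Let $t$ be the affine coordinate on $\mathbf P^1$. Let $C^\circ\subset C'$ be the preimage of the set of finite points that are not branch points. Regard sections of $M'$ as differentials vanishing on $(a-1)\alpha'^*(\infty)$. Each $x\in C^\circ$ gives a functional $\hat x(\eta)=(\eta/dt)(x)$ on $H^0(M')$.

For $Q\in I$, write $Q(x,y)$ for the value of the associated symmetric bilinear form on $(\hat x,\hat y)$. This is a regular function on $C^\circ\times C^\circ$, and $Q(x,x)=0$.

Given $x_1,\dots,x_k\in C^\circ$ with distinct images $t_1,\dots,t_k$, and $w_1,\dots,w_k\in\mathbf C$, define
$$I_k=\Big\{Q\in I\ :\ \sum_{l\ne j}\frac{w_l\,Q(x_j,x_l)}{t_j-t_l}=0\ \text{ for }j=1,\dots,k\Big\}.$$
The parameter space of these data is irreducible, and $\dim I_k$ is upper semicontinuous on it.

**Step 1: for general data, $\dim I_k\le\max(0,h-k+1)$.**

For $x\in C^\circ$, put
$$J(x)=\{Q\in I: Q(x,y)=0\text{ for all }y\text{ with }\alpha'(y)=\alpha'(x)\}.$$
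By (5), a nonzero $Q\in I$ gives a nonzero section of $\operatorname{Sym}^2(E'(-a-1))\subset\operatorname{Sym}^2(\alpha'_*M')$. The coordinates of this section at a general point of $\mathbf P^1$ are the numbers $Q(x,y)$ with $x,y$ in the fibre. So $Q\notin J(x)$ for some $x$. Choosing points one after another, we conclude that for general $x_1,\dots,x_k$,
$$\dim\big(J(x_1)\cap\dots\cap J(x_k)\big)\le\max(0,h-k).\tag{7}$$

We now induct on $k$. The case $k=1$ is trivial. Take general data for $k$, and extend them by a point $x_{k+1}=y$ with weight $w_{k+1}=0$. Then $I_{k+1}$ is the subspace of $I_k$ defined by the vanishing of
$$\psi_Q(y)=\sum_{l=1}^k\frac{w_l\,Q(y,x_l)}{t(y)-t_l}.$$

If $\dim I_k\le\max(0,h-k)$, the required bound already holds for these data. Otherwise, (7) gives $Q\in I_k$, an index $l$, and a point $y_0$ over $t_l$ with $Q(y_0,x_l)\ne0$. Since $w_l\neq0$ and the $t_j$ are distinct, $\psi_Q$ has a pole at $y_0$. So $\psi_Q(y)\ne0$ for general $y$, and $I_{k+1}\subsetneq I_k$.

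In both cases, semicontinuity gives the bound for general data.

**Step 2: $\kappa(d,a,r)\le\dim I_a$ whenever all $w_j$ are nonzero.**

Put $\phi(t)=\prod_{j=1}^a(t-t_j)$ and $c_j=-w_j/\phi'(t_j)$. Let $R$ be a copy of $\mathbf P^1$ mapping identically to the target. Form $C_0=C'\cup R$ by gluing $x_j\in C'$ to $t_j\in R$ for $j=1,\dots,a$.

Near the $j$-th node, the map $C_0\to\mathbf P^1$ is given by $uv=0$ and $t-t_j=u+v$, with $C'=\{v=0\}$ and $R=\{u=0\}$. Deform it by
$$uv=c_j\varepsilon,\qquad t-t_j=u+v .$$
This is the double cover $(u-v)^2=(t-t_j)^2-4c_j\varepsilon$. For small $\varepsilon$ it is trivial over a fixed annulus around $t_j$, so it patches to the constant family elsewhere.

We obtain a family of covers $\alpha\colon\mathcal C\to\mathbf P^1\times\Delta$ over a disc, with $\mathcal C$ smooth and $\operatorname{div}(\varepsilon)=C'+R$. For $\varepsilon\ne0$, the curve $C_\varepsilon$ is a connected, simply branched cover of degree $d$. It has $2(a(d-1)+r)+2a=2(ad+r)$ branch points.

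Consider the line bundle
$$\mathcal M=\omega_{\mathcal C/\Delta}\big(-(a-1)\alpha^*(\infty)-R\big).$$
It restricts to $M$ on $C_\varepsilon$ and to $M'$ on $C'$. Division by $\varepsilon$ identifies $\mathcal M|_R$ with $\omega_R(2\sum t_j-(a-1)\infty)$, which has degree $a-1$.

Near the $j$-th node, $\mathcal M$ is generated by $du$, and $du/\varepsilon=-c_j\,dv/v^2$. So this generator restricts to $dt$ on $C'$ and to $-c_j\,dt/(t-t_j)^2$ on $R$.

A section of $\mathcal M|_R$ can be prescribed arbitrarily at the $a$ nodes, and is determined by these values. Hence each $\eta\in H^0(M')$ extends uniquely to $C_0$. Its extension to $R$ is
$$\Big(\sum_{j=1}^a\frac{w_j\,\hat x_j(\eta)}{t-t_j}\Big)\frac{dt}{\phi(t)} .\tag{8}$$
Indeed, this differential vanishes to order at least $a-1$ at $\infty$, and its leading coefficient at $t_j$ is $-c_j\hat x_j(\eta)$.

Thus $h^0(\mathcal M|_{C_0})=q$. Since $h^0(M)\ge q$ on $C_\varepsilon$, equality holds for small $\varepsilon$, and a basis of $H^0(\mathcal M|_{C_0})$ extends over the family. It follows that $\dim I(C_\varepsilon)$ is at most the dimension of the space of $Q\in\operatorname{Sym}^2H^0(M')$ vanishing on $C_0$.

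Such a $Q$ lies in $I$, and by (8) it satisfies
$$\sum_{j\ne l}\frac{w_jw_l\,Q(x_j,x_l)}{(t-t_j)(t-t_l)}\equiv0 .$$
Taking the residue at each $t_j$ shows that $Q\in I_a$. Hence $\dim I(C_\varepsilon)\le\dim I_a$.

Finally, $\dim I(C)$ is upper semicontinuous on the open subset of $\mathcal H_{d,g}$ where $h^0(M)=q$. This subset contains $C_\varepsilon$, and the generic value is $\kappa(d,a,r)$ by §6.1. This proves Step 2.

Step 2, together with Step 1 for $k=a$, proves the proposition. ∎

### 6.3. Proof of Theorem A

We prove $\kappa=\max(0,e)$ by induction on $d$. For $d=3$ we have $F=0$ and $\delta=0$. Also $q\ge2$, so $p=0$, and both sides vanish. Let $d\ge4$.

*Case 1: $a=0$.* Then $r=d-1$, the curve is rational, and $M=\mathcal O_{\mathbf P^1}(d-2)$. The map $\operatorname{Sym}^2H^0(M)\to H^0(M^2)$ is surjective, so $\kappa=e$ by (6).

*Case 2: $a\ge1$ and $q\le d-1$.* Formula (6) applies in degrees $d$ and $d-1$, and gives $e(d,a,r)=e(d-1,a,r)-(a-1)$. Proposition 6 and the induction hypothesis give $\kappa\le\max(0,e)$. The reverse inequality was shown in §6.1.

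*Case 3: $q\ge d$.* Put $a_0=d-1-r$, so that $0\le a_0<a$. The triple $(d,a_0,r)$ falls under Case 1 or Case 2. Both triples have $p=0$, and hence $e=\delta$. Lemma 5(a) gives
$$\kappa(d,a,r)\le\kappa(d,a_0,r)=\max(0,\delta).$$
The reverse inequality holds because $\chi(F(-2a-2))=\delta$. ∎

### 6.4. Proof of the Corollary

If $r=0$, then $F$ is balanced by Theorem C. Assume $r\ge1$ and put $j=d-2r$, so that $j\le d-2$. By Theorem A, $F$ is unbalanced exactly when $m_0$ and $m_2$ are both positive, that is, when
$$p\ge1\quad\text{and}\quad p(p+1)>j(d-3).\tag{9}$$

Assume (9). We claim that $2p\ge j+2$.

* If $j\le0$, this follows from $p\ge1$.
* If $j=1$, then $d\ge5$, so $p(p+1)>2$ and $p\ge2$.
* If $j\ge2$, then $p(p+1)>j(j-1)$, so $p\ge j$.

Since $a=d-1-r-p$, we get $2a=d-2+j-2p\le d-4$. Therefore
$$g=(d-1)a-p\le(d-1)\big(\lfloor d/2\rfloor-2\big)-1 .$$

For $d\ge6$, take $a=\lfloor d/2\rfloor-2$ and $r=\lceil d/2\rceil$. Then $p=1$ and $j\le0$, so (9) holds and the last inequality is an equality. This largest unbalanced genus is at least $2d-2$ exactly when $d\ge10$. ∎
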